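\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}

\title[K-stability of Fano 3-folds of rank 3 and degree 22]{A short proof of K-stability of Fano 3-folds\\ of Picard rank 3 and degree 22}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{We work over the field of complex numbers.}

\begin{document}

\begin{abstract}
We give a short proof of Cheltsov's theorem on K-stability of smooth Fano 3-folds
of Picard rank 3 and degree 22. In an appendix, we remove its generality condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{section:intro}

Consider a line $L=\{l_0=l_1=0\}$ and a smooth quartic elliptic curve $C_4=\{q_0=q_1=0\}$ in $\PP^3$
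that do not meet. Here $l_0$, $l_1$ are linear forms and $q_0$, $q_1$ are quadratic forms.
Write $\pi\colon X\to\PP^3$ for the blow up of $L\cup C_4$.
The 3-folds $X$ form the family No.~3.6 of Mori and Mukai, which consists of the smooth Fano 3-folds
of Picard rank $3$ with $(-K_X)^3=22$. We have
$$
X=\big\{y_0l_1=y_1l_0,\ z_0q_1=z_1q_0\big\}\subset\PP^3\times\PP^1_{y_0,y_1}\times\PP^1_{z_0,z_1}.
$$
The projections to the last two factors are del Pezzo fibrations $\sigma$ and $\phi$, of degrees $5$ and $6$.
Together they give a conic bundle $\eta\colon X\to\PP^1\times\PP^1$.

Some explicit members of this family were shown to be K-stable in \cite[Lemma~5.73]{Book}.
By openness \cite{BlumLiuXu}, a general member is K-stable.
Cheltsov made the word \emph{general} precise:

\begin{theorem}[{\cite[Theorem~1]{Cheltsov}}]
\label{theorem:main}
If each singular fiber of $\sigma$ has exactly one singular point, of type $\mathbb{A}_1$ or $\mathbb{A}_2$,
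then $X$ is K-stable.
\end{theorem}

His proof estimates the local $\delta$-invariants of four kinds of del Pezzo surfaces with a varying polarization.
This takes fourteen lemmas, each with its own Zariski decomposition.

In Section~\ref{section:proof}, we prove Theorem~\ref{theorem:main} without Zariski decompositions,
$\delta$-invariants of surfaces, or lists of curves on them. The proof rests on two observations.
First, products of equations of planes and quadrics give, up to a negligible error, a basis of $H^0(X,-mK_X)$
whose orders of vanishing can be read off at any point of a smooth fiber of $\eta$, and at the node of a reducible fiber.
Thus a single table of integrals over a pentagon deals with all these points.
Second, the other points of a reducible fiber are controlled by its node, and need no further computation.

Cheltsov expected the hypothesis of Theorem~\ref{theorem:main} to be unnecessary.
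The same sections confirm this.

\begin{theorem}
\label{theorem:all}
Every smooth Fano 3-fold of Picard rank $3$ and degree $22$ is K-stable.
\end{theorem}

The extra case is treated in Appendix~\ref{section:double}, which is not used in the proof of Theorem~\ref{theorem:main}.

The general method, which combines bases adapted to two filtrations with inversion of adjunction,
is due to Abban and Zhuang \cite{AbbanZhuang}. Our averages of orders of vanishing amount to
barycenters of Okounkov bodies, which are used to bound stability thresholds in \cite{BlumJonsson,Fujita2024,CFST}.
We borrow two more ideas from \cite{CFKO} and \cite{Cheltsov}: to work on whichever of the two del Pezzo fibers
is smooth along a given conic, and to bound a smooth fixed component by the log discrepancy.
The numbers $\alpha_j$ and $\gamma_j$ below also occur in \cite{Cheltsov}, but we use no result of that paper.

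\section{The proof}
\label{section:proof}

Let $H$ be the pull back of a plane, and let $E_1$ and $E_2$ be the exceptional surfaces over $L$ and $C_4$.
The fibers of $\sigma$ form the pencil $|H-E_1|$, and those of $\phi$ form the pencil $|2H-E_2|$.
By the equations of $X$, the morphism $\pi$ identifies each scheme fiber of $\eta$ with a conic $\Pi\cap Q$,
where $\Pi\supset L$ is a plane and $Q\supset C_4$ is a quadric.
Note that $Q$ is irreducible, is smooth along $C_4$, and does not contain~$L$.
We use the hypothesis of Theorem~\ref{theorem:main} only through the following lemma.

\begin{lemma}
\label{lemma:reduced}
Under the hypothesis of Theorem~\ref{theorem:main}, all fibers of $\eta$ are reduced.
\end{lemma}

\begin{proof}
The fiber of $\sigma$ corresponding to $\Pi$ is the blow up of $\Pi$ along the scheme $\Pi\cap C_4$.
As $C_4$ is smooth, a point of length $n$ of this scheme has ideal $(y,x^n)$ in suitable local coordinates,
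so it produces a point of type $\mathbb{A}_{n-1}$.
If $\Pi\cap Q$ is a double line, then $\Pi\cap C_4$ is the intersection of this double line with a conic.
All lengths are then even, and we get two points of type $\mathbb{A}_1$ or one point of type $\mathbb{A}_3$.
\end{proof}

Fix a prime divisor $F$ over $X$, with log discrepancy $A_X(F)$, and put
$$
S_X(F)=\frac{1}{22}\int_0^\infty\mathrm{vol}\big(-K_X-uF\big)du.
$$
By the criterion of Fujita and Li \cite{Fujita,Li}, it suffices to prove that $S_X(F)<A_X(F)$.
Let $Z$ be the center of $F$ on $X$, of any dimension, and let $P$ be a general point of $Z$.

We need two standard tools. A basis of a space of sections is \emph{adapted} to a valuation $v$
if every subspace $\{v\geqslant\lambda\}$ is spanned by a part of this basis.
All adapted bases have the same values of $v$, counted with multiplicity,
and a basis with pairwise distinct values is adapted.
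Any two valuations have a common adapted basis \cite[Lemma~3.1]{AbbanZhuang}.
Suppose that we are given subspaces
$$
W_m\subset H^0(X,-mK_X)\quad\text{of dimension}\quad N_m=\tfrac{11}{3}m^3+O(m^2).
$$
For a basis of $W_m$, we denote by $\Delta_m$ the sum of the divisors of its members, divided by $mN_m$.

\begin{lemma}
\label{lemma:limit}
If the bases are adapted to $\ord_F$, then $\ord_F(\Delta_m)\to S_X(F)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
For $W_m=H^0(X,-mK_X)$, see \cite{FujitaOdaka} or \cite[\S\S~2--3]{BlumJonsson}. In general, we have
$$
mN_m\ord_F(\Delta_m)=\sum_{j\geqslant 1}\dim\big\{f\in W_m\ \big\vert\ \ord_F(f)\geqslant j\big\}.
$$
By Riemann--Roch, $W_m$ has codimension $O(m^2)$, and only $O(m)$ terms can be non-zero.
So, replacing $W_m$ by $H^0(X,-mK_X)$ changes the sum by $O(m^3)$, which does not affect the limit.
\end{proof}

Next, take a flag $S\supset\ell\ni O$ in $X$, where $\ell$ is a smooth irreducible curve,
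and $S$ is an irreducible surface that is smooth along $\ell$. For an effective $\mathbb{Q}$-divisor $D$ on $X$, write
\begin{equation}
\label{equation:flag}
D=\nu_1S+D',\qquad D'\vert_S=\nu_2\ell+D'',\qquad \nu_3=(D''\cdot\ell)_O,
\end{equation}
where $D'$ does not contain $S$, and $D''$ does not contain $\ell$.
Then $\nu(D)=(\nu_1,\nu_2,\nu_3)$ is additive in~$D$, and it defines a valuation on sections for the lexicographic order.

\begin{lemma}
\label{lemma:adjunction}
If $O\in Z$ and $\nu_1,\nu_2,\nu_3\leqslant c$ for some $c>0$, then $\ord_F(D)\leqslant cA_X(F)$.
\end{lemma}

\begin{proof}
We may assume that $c=1$. Apply inversion of adjunction \cite[Theorem~5.50]{KollarMori} twice.
Since $\nu_3\leqslant 1$, the pair $(S,\ell+D'')$ is log canonical at $O$, and so is $(S,D'\vert_S)$, because $\nu_2\leqslant 1$.
Hence $(X,S+D')$ is log canonical at $O$, and so is $(X,D)$, because $\nu_1\leqslant 1$.
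\end{proof}

We now write down the sections. For $j=1,2$, let $S_j$ be the surface in $|jH-E_j|$ through $P$,
and let $S_j'$ be another surface in this pencil. Then $-K_X\sim H+S_1+S_2$. Put $u_+=\max\{u,0\}$.
Take integers $i_1,i_2\geqslant 0$ such that
$$
k=m-(i_1-m)_+-2(i_2-m)_+\geqslant 0.
$$
Since $S_j+E_j\sim jH$, every $G\in|kH|$ gives a divisor
\begin{equation}
\label{equation:divisors}
G+\sum_{j=1}^2\Big(i_jS_j+(m-i_j)_+S_j'+(i_j-m)_+E_j\Big)\in|-mK_X|.
\end{equation}
We will choose $2k+1$ divisors $G$ for each pair $(i_1,i_2)$.
To count them, put $u_j=i_j/m$ and $d=k/m=1-(u_1-1)_+-2(u_2-1)_+$.
The lines $u_1=1$ and $u_2=1$ cut the pentagon $\{u_1,u_2,d\geqslant 0\}$ into three rectangles and a triangle,
on which $d$ is affine. The integrals over them are:
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c||c|c|c|c||c|}
\hline
integrand & $u_1,u_2\leqslant 1$ & $u_2\leqslant 1\leqslant u_1$ & $u_1\leqslant 1\leqslant u_2$ & $u_1,u_2\geqslant 1$ & total\\
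\hline\hline
$d$ & $1$ & $1/2$ & $1/4$ & $1/12$ & $11/6$\\
\hline
$u_1d$ & $1/2$ & $2/3$ & $1/8$ & $5/48$ & $67/48$\\
\hline
$u_2d$ & $1/2$ & $1/4$ & $7/24$ & $3/32$ & $109/96$\\
\hline
$(u_1-1)_+d$ & $0$ & $1/6$ & $0$ & $1/48$ & $3/16$\\
\hline
$(u_2-1)_+d$ & $0$ & $0$ & $1/24$ & $1/96$ & $5/96$\\
\hline
\end{tabular}
\end{center}
Thus, we will have $\frac{11}{3}m^3+O(m^2)$ divisors.
The averages of $i_j/m$, $(i_j-m)_+/m$ and $k/m$ over them tend to $\alpha_j$, $\gamma_j$ and $\kappa=1-\gamma_1-2\gamma_2$,
respectively, where
$$
\alpha_1=\frac{134}{176},\qquad\alpha_2=\frac{109}{176},\qquad
\gamma_1=\frac{18}{176},\qquad\gamma_2=\frac{5}{176},\qquad\kappa=\frac{148}{176}.
$$

Let $C=S_1\cap S_2$ be the fiber of $\eta$ through $P$, and put $\Pi=\pi(S_1)$ and $Q=\pi(S_2)$.
By Lemma~\ref{lemma:reduced}, the conic $C$ is reduced. If $C$ is smooth, set $\ell=C$ and $O=P$.
Otherwise, write $C=\ell+\ell'$ with $P\in\ell$, and let $O$ be the node $\ell\cap\ell'$. Set
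$$
(a,b)=\left\{\aligned
&(1,2)\ \text{ if } O\not\in E_2,\\
&(2,1)\ \text{ if } O\in E_2.
\endaligned\right.
$$
Then $O\not\in E_b$, because $E_1\cap E_2=\varnothing$. So, near $O$, the morphism $\pi$ identifies $S_a$
with $\Pi$ if $a=1$, and with a neighborhood of a point of $C_4$ in $Q$ if $a=2$. Hence $S_a$ is smooth at $O$.
It is also smooth at the other points of $C$, since the Cartier divisor $C=S_b\vert_{S_a}$ is smooth there.
From now on, $\nu$ is the valuation of the flag $S_a\supset\ell\ni O$.
As $\ell\not\subset E_a$, we have $\nu_1(E_a)=\nu_2(E_a)=0$.

\begin{lemma}
\label{lemma:average}
One can choose the subspaces $W_m$ so that, for all bases adapted to $\nu$, we have
$\Delta_m=\lambda_mE_a+\Omega_m$, where $\Omega_m$ is effective, $\lambda_m\to\gamma_a$, and
$$
\nu(\Omega_m)\to\left\{\aligned
&\big(\alpha_a,\alpha_b,\kappa\big)&&\text{if $C$ is smooth},\\
&\big(\alpha_a,\alpha_b+\tfrac{\kappa}{4},\alpha_b+\tfrac{\kappa}{4}\big)&&\text{if $C$ is singular}.
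\endaligned\right.
$$
\end{lemma}

\begin{proof}
The surfaces $S_1'$, $S_2'$, $E_b$ miss $O$, and $\nu(S_a)=(1,0,0)$.
Let $D$ denote the divisor \eqref{equation:divisors}, where $G$ is the pull back of a sum of $k$ planes.

Suppose that $C$ is smooth. Then $\nu(S_b)=(0,1,0)$.
Pull backs of planes give the values $(0,0,0)$, $(0,0,1)$ and $(0,0,2)$, because $\pi(C)$ is a conic.
So, for suitable $G$, the vector $\nu(D)-(i_a-m)_+\nu(E_a)$ takes the $2k+1$ values
$$
(i_a,i_b,n),\qquad 0\leqslant n\leqslant 2k.
$$

Suppose that $C$ is singular. Then $\nu(S_b)=(0,1,1)$.
The pull back of a plane containing $\pi(\ell)$ but not $\pi(\ell')$ has intersection number $1$ with $\ell'$,
so it restricts to $\ell$ on $S_a$ near $O$, and its value is $(0,1,0)$.
Exchanging the lines gives $(0,0,1)$, and a general plane gives $(0,0,0)$.
So, for suitable $G$, the vector $\nu(D)-(i_a-m)_+\nu(E_a)$ takes the $2k+1$ values
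$$
(i_a,i_b+n,i_b)\quad\text{and}\quad(i_a,i_b,i_b+n),\qquad 0\leqslant n\leqslant k.
$$
The average of each of the last two coordinates of these vectors is $i_b+\frac{k}{4}+O(1)$.

In both cases, the vectors $\nu(D)$ are pairwise distinct as $i_1$, $i_2$ and $G$ vary.
Hence the corresponding sections are linearly independent. Let $W_m$ be their span.
Every basis of $W_m$ adapted to $\nu$ has exactly these values.

Finally, any $B\in|-mK_X|$ with $\nu_1(B)=i$ satisfies $B\geqslant(i-m)_+E_a$.
Indeed, $B+mE_1+mE_2$ is the pull back of a surface in $\PP^3$ that contains $\pi(S_a)$ with multiplicity $i$,
and the pull back of $\pi(S_a)$ is $S_a+E_a$.
So we can take $\lambda_m$ to be the average of $(i_a-m)_+/m$.
Then $m\nu(\Omega_m)$ is the average of the vectors listed above, and the lemma follows.
\end{proof}

It remains to consider two cases.

\medskip
\noindent\textbf{Case 1: $P=O$.}
Choose bases adapted to both $\nu$ and $\ord_F$. Let $c$ be the largest coordinate of $\lim\nu(\Omega_m)$.
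Lemma~\ref{lemma:average} gives:
\begin{center}
\renewcommand\arraystretch{1.3}
\begin{tabular}{|c||c|c|}
\hline
 & $176\lim\nu(\Omega_m)$ & $176(c+\gamma_a)$\\
\hline\hline
$C$ smooth, $a=1$ & $(134,109,148)$ & $166$\\
\hline
$C$ smooth, $a=2$ & $(109,134,148)$ & $153$\\
\hline
$C$ singular, $a=1$ & $(134,146,146)$ & $164$\\
\hline
$C$ singular, $a=2$ & $(109,171,171)$ & $176$\\
\hline
\end{tabular}
\end{center}
Note that $c>\alpha_a$, and that $\ord_F(E_a)\leqslant A_X(F)$ since $E_a$ is smooth.
Apply Lemma~\ref{lemma:adjunction} to $\Omega_m+(c-\alpha_a)S_a$, and let $m\to\infty$. By Lemma~\ref{lemma:limit}, we get
$$
S_X(F)+(c-\alpha_a)\ord_F(S_a)\leqslant(c+\gamma_a)A_X(F).
$$
This gives $S_X(F)<A_X(F)$ in the first three rows.

In the last row, $\Pi$ is the tangent plane of $Q$ at the point $\pi(P)\in C_4$.
Hence $\pi(P)$ is one of the finitely many ramification points of the projection $C_4\to\PP^1$ from $L$.
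This point determines $\Pi$. It then determines $Q$, because distinct quadrics through $C_4$ are transversal along $C_4$.
So there are only finitely many such points $P$. As $P$ is general in $Z$, we have $Z=P$.
Thus $\ord_F(S_a)>0$, and again $S_X(F)<A_X(F)$.

\medskip
\noindent\textbf{Case 2: $P\ne O$.}
Here $C=\ell+\ell'$. Let $\mu$ be the valuation of the flag $S_a\supset\ell\ni P$, so that $\mu_1=\nu_1$ and $\mu_2=\nu_2$.
We have $-K_X\cdot\ell=1$ and $S_a\cdot\ell=0$. On $S_a$, we have $\ell^2=-1$, because $C\cdot\ell=0$.
So, for bases adapted to both $\mu$ and $\nu$, formula \eqref{equation:flag} with $D=\Delta_m$ gives
$$
\mu_3(\Delta_m)+\nu_3(\Delta_m)\leqslant D''\cdot\ell=1+\nu_2(\Delta_m).
$$
By Lemma~\ref{lemma:average}, we have $\lim\nu_3(\Delta_m)\geqslant\lim\nu_2(\Delta_m)=\alpha_b+\frac{\kappa}{4}$. Therefore,
$$
\lim\mu_1(\Delta_m)=\alpha_a<1,\qquad
\lim\mu_2(\Delta_m)=\alpha_b+\tfrac{\kappa}{4}<1,\qquad
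\limsup\mu_3(\Delta_m)\leqslant 1.
$$
The vector $\mu(\Delta_m)$ is the same for all bases adapted to $\mu$.
So these relations also hold for bases adapted to both $\mu$ and $\ord_F$, which we now choose.

Let $T$ be the pull back of the discriminant curve of $\eta$. Then $Z\subset T$, since $P$ is general in $Z$.
After $S_a$ is removed from $T$, the rest restricts to a sum of fibers of $\eta$ on $S_a$.
Near $P$, this sum is a multiple of $\ell$, so $\mu_3(T)=0$.
Applying Lemma~\ref{lemma:adjunction} to $\mu$ and $\Delta_m+\varepsilon T$ for a small rational $\varepsilon>0$,
and letting $m\to\infty$, we get
$$
S_X(F)<S_X(F)+\varepsilon\ord_F(T)\leqslant A_X(F).
$$
This completes the proof of Theorem~\ref{theorem:main}.

\appendix

\section{Double lines}
\label{section:double}

Here we prove Theorem~\ref{theorem:all}. We keep the notation introduced before the choice of the flag,
but drop the hypothesis of Theorem~\ref{theorem:main}.
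Section~\ref{section:proof} gives $S_X(F)<A_X(F)$ whenever the fiber $C$ through $P$ is reduced.
So, we assume that $C$ is a double line, with support $\ell$.
Then $Q$ is one of the four cones through $C_4$, and $\Pi$ is tangent to $C_4$ by the proof of Lemma~\ref{lemma:reduced}.
There are finitely many such fibers, so $Z\subset\ell$.

We need a substitute for Lemma~\ref{lemma:adjunction}. Given an integer $r\geqslant 0$, grade $\CC[t,x,w]$ by
$$
\deg t=(2,0),\qquad\deg x=(1,r),\qquad\deg w=(0,2).
$$
For a non-zero convergent power series $f$, let $\ini(f)$ be its homogeneous part of lexicographically least degree.
Then $f\mapsto\deg\ini(f)$ is a valuation.

\begin{lemma}
\label{lemma:toric}
Let $c>0$. Suppose that each irreducible factor of $\ini(f)$ has multiplicity at most $c$,
and that $\deg\ini(f)\leqslant c(3,2+r)$ in both coordinates.
Then $(\CC^3,\frac{1}{c}\mathrm{div}(f))$ is log canonical at the origin.
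\end{lemma}

\begin{proof}
For $M\gg 0$, the polynomial $\ini(f)$ is the lowest part of $f$ for the positive weights $(2M,M+r,2)$.
The log canonical threshold is lower semicontinuous in families \cite[Theorem~3.1]{DemaillyKollar},
so we may assume that $f=\ini(f)$.
Monomials of equal degree differ by a power of $\chi=x^2/(tw^r)$.
Hence $f$ is a monomial times a product of polynomials $x^2-\zeta tw^r$ with $\zeta\ne 0$.

Cut the cone of $\CC^3$ by the plane $\chi^\perp$. This gives a toric birational morphism $Y\to\CC^3$
such that $\chi\colon Y\to\PP^1$ is a morphism. Let $\partial Y$ be the toric boundary,
and let $Y_\zeta$ be the fiber of $\chi$ over $\zeta\in\CC^*$.
As the character $\chi$ is primitive, $\chi^{-1}(\CC^*)$ is the product of $\CC^*$ and a toric surface.
A toric variety with its boundary is log canonical \cite[\S~11.4]{CLS},
so $(Y,\partial Y+\sum Y_\zeta)$ is log canonical for any finite set of distinct $\zeta\in\CC^*$.

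It remains to check that the log pull back of $\frac{1}{c}\mathrm{div}(f)$ to $Y$ has coefficients at most $1$.
For strict transforms, this is the hypothesis on multiplicities.
The new rays of the fan are among $(2,1,0)$ and $(0,r,2)$, which are the two coordinates of the grading.
For these, it is the hypothesis $\deg f\leqslant c\deg(txw)$.
\end{proof}

We may assume that $\Pi=\{l_0=0\}$ and $Q=\{q_0=0\}$, where $q_0=x^2+l_0h$ for linear forms $x$ and $h$.
Take affine coordinates $l_0$, $x$, $w$ on $\PP^3$ centered at $\pi(P)$, and regard all forms as polynomials in them.
Near $P$, the surfaces $S_1$, $S_2$, $E_1$, $E_2$ have equations $s_1=l_0/l_1$, $s_2=q_0/q_1$, $l_1$, $q_1$, respectively, and
$$
x^2+l_1hs_1=q_1s_2.
$$
If $P\not\in E_2$, then $q_1$ is a unit at $P$, and we set $(a,b)=(1,2)$ and $g=l_1h$.
If $P\in E_2$, then $l_1h$ is a unit, because $P\not\in E_1$ and $Q$ is smooth along $C_4$.
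In this case, we set $(a,b)=(2,1)$ and $g=-q_1$.
Either way, $t=s_a$, $x$, $w$ are local coordinates at $P$, the curve $\ell$ is $\{t=x=0\}$,
and $s_b$ is a unit times $x^2+gt$.

The restriction $g\vert_\ell$ is a polynomial in $w$ of degree at most $2$.
It is not zero, since $q_0$ has rank $3$ and $\ell\not\subset E_1\cup E_2$.
Let $r\leqslant 2$ be its order of vanishing at $P$, and put $e=(E_a\cdot\ell)_P$. Then $e\leqslant\min\{a,r\}$.
Use the grading given by this $r$. After rescaling $t$, the equations of $S_b$ and $E_a$ have initial forms
$y=x^2+tw^r$ and $w^e$, up to scalars.

In \eqref{equation:divisors}, take the $2k+1$ divisors $G\in|kH|$ given by the monomials in $x$ and $w$
of degree at most $k$ that are not divisible by $x^2$. The resulting sections have initial forms
\begin{equation}
\label{equation:initial}
x^\epsilon t^{i_a}y^{i_b}w^n,\qquad\epsilon\in\{0,1\},\qquad
e(i_a-m)_+\leqslant n\leqslant e(i_a-m)_++k-\epsilon.
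\end{equation}
These are linearly independent, as $1$, $x$ is a basis of $\CC[t,x,w]$ over $\CC[t,y,w]$.
So the sections span a space $W_m$ of dimension $\frac{11}{3}m^3+O(m^2)$,
and \eqref{equation:initial} is a basis of the span $\ini(W_m)$ of its initial forms.

Since $e\leqslant a$, the upper bound for $n$ in \eqref{equation:initial} is concave in $(i_a,i_b)$ and is at most $m$.
The lower bound is convex. So, for each $\epsilon$, the triples $(i_a,i_b,n)$ are the lattice points of a convex polytope.
Two forms \eqref{equation:initial} have equal degree exactly when they have the same $\epsilon$
and their triples differ by a multiple of $(1,-1,r)$.
Thus each homogeneous component of $\ini(W_m)$ is a fixed monomial in $x,t,y,w$ times
the space of all binary forms of some degree $p$ in $y$ and $tw^r$. Summing over the components, put
$$
\rho=\limsup_{m\to\infty}\frac{1}{mN_m}\sum p(p+1).
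$$

\begin{lemma}
\label{lemma:rho}
One has $\rho\leqslant 1$.
\end{lemma}

\begin{proof}
If $r\geqslant 1$, then $0\leqslant n\leqslant m$ gives $p\leqslant m$, and we are done because $\sum(p+1)=N_m$.
If $r=0$, then $e=0$, and a component is obtained by fixing $\epsilon$, $n=(1-\theta)m$ and $i_1+i_2=sm$.
The inequality $k\geqslant n$ gives $i_1\leqslant Um$ and $i_2\leqslant Vm$ for $U=1+\theta$ and $V=1+\frac{\theta}{2}$.
Hence $p\leqslant m\min\{s,V,U+V-s\}$, and
\[
\rho\leqslant\frac{6}{11}\int_0^1\int_0^{U+V}\min\{s,V,U+V-s\}^2ds\,d\theta
=\frac{6}{11}\int_0^1V^2\Big(U-\frac{V}{3}\Big)d\theta=\frac{173}{176}.\qedhere
\]
\end{proof}

Choose a basis of $W_m$ adapted to both $\ord_F$ and $\deg\ini$. Let $f_m$ be a local equation of $mN_m\Delta_m$.
Then $\ini(f_m)$ is the product of the members of a homogeneous basis of $\ini(W_m)$.
In the product of any basis of binary forms of degree $p$, a linear form has multiplicity at most $0+1+\cdots+p$.
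For $y$ and $tw^r$, the monomial basis attains this bound.
Therefore, after division by $mN_m$, the multiplicities of $t$, $y$, $w$ in $\ini(f_m)$ are asymptotically at most
$$
\alpha_a,\qquad\alpha_b,\qquad\tfrac{\kappa}{2}+e\gamma_a,
$$
respectively, and these numbers are less than $1$.
Likewise, the multiplicity of $x$ is asymptotically at most $\rho$, because $x^2=y-tw^r$,
and that of any other factor is asymptotically at most $\frac{\rho}{2}$. Moreover,
$$
\frac{\deg\ini(f_m)}{mN_m}\to\big(2\alpha_1+2\alpha_2,\ 2r\alpha_b+\kappa+2e\gamma_a\big).
$$
The first coordinate is $\frac{486}{176}<3$. The second is at most $\frac{218r+184}{176}$ if $a=1$,
and at most $\frac{278r+148}{176}$ if $a=2$. Neither exceeds $2+r$, because $r\leqslant 2$.

So, for a small $\varepsilon>0$, Lemma~\ref{lemma:toric} applies to $t^{\lceil\varepsilon mN_m\rceil}f_m$ with $c=(1+o(1))mN_m$.
Letting $m\to\infty$ and using Lemma~\ref{lemma:limit}, we obtain
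$$
S_X(F)+\varepsilon\ord_F(S_a)\leqslant A_X(F).
$$
Since $Z\subset\ell\subset S_a$, this gives $S_X(F)<A_X(F)$, and Theorem~\ref{theorem:all} follows.

\end{document}
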